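\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{times}
\begin{document}
\begin{titlepage}
\title{Mass dependence in vector--meson electroproduction\\
from the inclusive structure function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in the leading--order dipole representation, the energy exponent
of the forward cross--section of $\gamma^*p\to Vp$ is an explicit functional of
the structure function $F_2$ and of the meson wave function. The dipole
cross--section drops out, so the relation holds for any scheme of unitarization.
It rests on an exact inversion of the formula for $F_2$, with five flavors and
with the quark masses retained, which loses only one derivative of the data. For
heavy mesons a simplified closed form, with no parameter adjusted to the meson
data, is compatible with the exponents measured at HERA.
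\end{abstract}
\end{titlepage}
\setcounter{page}{2}

\section*{Introduction}

The HERA experiments established that the rise of $F_2\propto x^{-\lambda(Q^2)}$
at small $x$ becomes faster with $Q^2$ \cite{h1l}, and that the energy exponent
of elastic vector--meson production grows with both $Q^2$ and the meson mass
\cite{levy}. Perfilov and Troshin \cite{pt} connected the two effects. Using the
off--shell $U$--matrix model \cite{tt}, they obtained the asymptotic relation
$\lambda_V=\lambda(Q^2)\,\tilde m_Q/\langle m_Q\rangle$ for the exponent of
$W^2$. Here $\tilde m_Q$ is the constituent quark mass in the meson and
$\langle m_Q\rangle$ is its mean value in the meson and the proton. This relation
depends on an assumed quark interaction radius, and at $Q^2=0$ the model gives a
$\ln^2W^2$ law for every meson.

In QCD the corresponding rule is $\lambda_V\simeq2\lambda(Q^2_{\rm eff})$. It
follows from the leading logarithmic approximation \cite{rys,prytz,gots}, and the
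proper value of $Q^2_{\rm eff}$ has been a matter of estimates and fits
\cite{fks,levy}. More precise calculations, now available at next--to--leading
order \cite{mp}, pass through a fitted dipole cross--section \cite{kmw,dai}. Its
direct extraction from the data has been studied by an approximate Fourier
inversion for massless quarks \cite{jeong} and by regularized numerical methods
\cite{hks}. Very recently uniqueness of the reconstruction from the reduced
cross--section was proved for massless quarks and compactly supported amplitudes,
with the Bessel functions replaced by their truncated asymptotic series
\cite{hik}.

In this note we derive an exact relation between $\lambda_V$ and $\lambda$ in the
leading--order dipole representation, Eq.~(\ref{main}) below. We prove that $F_2$
determines the dipole cross--section uniquely, with the full kernel, massive
quarks and no restriction on the support. Although that reconstruction is
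exponentially unstable, the combination needed for the meson amplitude obeys a
simple error bound. The massless kernel and its Mellin transform are known
\cite{ch}. To our knowledge the inversion with masses, the error bound and the
resulting relation between the exponents are new.

\section{Total cross--section}

The virtual photon turns into a $q\bar q$ pair of transverse size $r$, which
scatters with the cross--section $\sigma(r,\eta)$. The variable $\eta=\ln(1/x)$
is common to all flavors and is kept fixed in this section. One has
\cite{nz,kmw} $F_2=\sum_fe_f^2F_f$, where
\begin{equation}\label{dip}
F_f=\frac{3Q^2}{8\pi^4}\int_0^1\!dz\int\! d^2r\,\sigma
\left\{(1-2u)\varepsilon^2K_1^2(\varepsilon r)
+(m_f^2+4u^2Q^2)K_0^2(\varepsilon r)\right\},
\end{equation}
$u=z(1-z)$ and $\varepsilon^2=uQ^2+m_f^2$. Our only assumption on $\sigma$ is
\begin{equation}\label{ass}
|\sigma|\le Cr,\qquad |\partial_\eta\sigma|\le Cr,
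\end{equation}
with $C$ locally bounded in $\eta$. It holds when these functions are bounded at
large $r$ and vanish like $r^2$, up to logarithms, at small $r$. It is irrelevant
whether $\sigma$ comes from a $U$--matrix, an eikonal or a nonlinear evolution
equation.

Let us introduce a function of a scale $s$,
\begin{equation}\label{G}
G(s)=\frac{3s^2}{8\pi^3}\int d^2r\,K_0(\sqrt s\,r)\,\sigma(r).
\end{equation}
In the leading logarithmic approximation it equals $\alpha_sxg(x,s)$. For
functions of $p>0$ we use
\[
\|\varphi\|=\sup_p\frac{|\varphi(p)|}{\sqrt p},\qquad
\|\varphi\|''=\sup_p\left|\frac{d^2}{d(\ln p)^2}\frac{\varphi(p)}{\sqrt p}\right|,
\]
and call $\varphi$ regular if $\varphi/\sqrt p$ and its first two derivatives in
$\ln p$ are bounded. The function $G$ is regular, because $G/\sqrt s$ is a
convolution, in the logarithmic variable, of the bounded function $\sigma/r$ with
a smooth and rapidly decreasing kernel.

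We first express $F_f$ through $G$. With $v=\tau(1-\tau)$ and
$s=\varepsilon^2/\tau+\mu^2/(1-\tau)$,
\begin{equation}\label{prod}
\begin{split}
K_0(\varepsilon r)K_0(\mu r)&=\int_0^1\frac{d\tau}{2v}\,K_0(\sqrt s\,r),\\
\varepsilon\mu K_1(\varepsilon r)K_1(\mu r)
&=\int_0^1\frac{d\tau}{2v}\,\frac{s-\varepsilon^2-\mu^2}{2}\,K_0(\sqrt s\,r).
\end{split}
\end{equation}
Indeed, the Fourier transform of $K_0(\varepsilon r)$ is
$2\pi/(k^2+\varepsilon^2)$, and a Feynman parameter turns the transform of the
product into $\pi\int d\tau/[v(k^2+s)]$. The second line follows on applying the
Laplacian to the first. At $\mu=\varepsilon$ the measure $d\tau/2v$ becomes
$ds/\sqrt{s(s-4\varepsilon^2)}$, so that
\[
F_f=\frac{Q^2}{\pi}\int_0^1\!dz\int_{4\varepsilon^2}^\infty
\frac{ds\;G(s)\,N}{s^{5/2}\sqrt{s-4\varepsilon^2}},\qquad
N=(1-2u)\left(\frac s2-\varepsilon^2\right)+m_f^2+4u^2Q^2 .
\]
The kernels are positive and the integrals converge for $\sigma=r$, which
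justifies the changes in the order of integration.

Now put $s=p+4m_f^2$. Then $s-4\varepsilon^2=p-4uQ^2$ no longer contains the
mass. We introduce $\tau$ anew by $p=uQ^2/v$, and find
\[
\frac{dp}{\sqrt{p-4uQ^2}}\to\sqrt p\,\frac{d\tau}{2v},\qquad
\frac{2N}{p}=(1-2u)(1-2v)+8uv+(1-u)\frac{4m_f^2}{p}.
\]
In terms of
\begin{equation}\label{P}
\beta_f^2=\frac{p}{p+4m_f^2},\qquad P_f(p)=\beta_f^3\,G(p+4m_f^2),
\end{equation}
this gives
\begin{equation}\label{HH}
F_f=H[\beta_f^2P_f]+H_1[(1-\beta_f^2)P_f],
\end{equation}
where the two operators are independent of the mass:
\begin{align*}
H\varphi(Q^2)&=\frac1{4\pi}\int_0^1\!dz\int_0^1\!d\tau\,
\frac{(1-2u)(1-2v)+8uv}{u}\,\varphi(uQ^2/v),\\
H_1\varphi(Q^2)&=\frac1{4\pi}\int_0^1\!dz\int_0^1\!d\tau\,
\frac{1-u}{u}\,\varphi(uQ^2/v).
\end{align*}
The function $P_f$ is regular, since $P_f/\sqrt p=\beta_f^2G(s)/\sqrt s$ and
$d/d\ln p=\beta_f^2\,d/d\ln s$.

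On $\varphi/\sqrt p$ both operators act as convolutions in $\ln p$ with finite
positive measures. They multiply $p^\gamma$, $0<{\rm Re}\,\gamma<1$, by numbers
$h(\gamma)$ and $h_1(\gamma)$. The integral $I(\gamma)=\int_0^1u^{\gamma-1}dz
=\Gamma(\gamma)^2/\Gamma(2\gamma)$ satisfies
\[
I(\gamma+1)=\frac{\gamma I(\gamma)}{2(1+2\gamma)},\qquad
I(\gamma)I(1-\gamma)=\frac{2\pi\cot\pi\gamma}{1-2\gamma},
\]
and therefore
\begin{equation}\label{h}
h=\frac{(2+3\gamma-3\gamma^2)\cot\pi\gamma}{2(1-2\gamma)(1+2\gamma)(3-2\gamma)},
\qquad
\frac{h_1}{h}=1+\frac{2-\gamma}{2(2+3\gamma-3\gamma^2)} .
\end{equation}
Put $\kappa=\sqrt{11/12}$. The last fraction is the multiplier of the positive
operator
\begin{equation}\label{S}
S\varphi(p)=\int_0^\infty\!\frac{dy\,e^{-\kappa y}}{12\kappa}
\left[\left(\tfrac32-\kappa\right)e^{-y/2}\varphi(pe^y)
+\left(\tfrac32+\kappa\right)e^{y/2}\varphi(pe^{-y})\right],
\end{equation}
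for which $S[\sqrt p]=\frac3{11}\sqrt p$ and $S[1]=\frac12$. A finite measure is
fixed by its Fourier transform, so $H_1=H(1+S)$, and Eq.~(\ref{HH}) becomes
\begin{equation}\label{fac}
F_f=H\left[P_f+S[(1-\beta_f^2)P_f]\right].
\end{equation}

To invert $H$ we set $\gamma=\frac12+i\nu$ in Eq.~(\ref{h}):
\begin{equation}\label{ml}
\frac1h=\frac{16}{3}\,\nu\coth\pi\nu\;\frac{\nu^2+1}{\nu^2+\kappa^2}
=\frac{64}{11\pi}+\sum_{j=1}^\infty\frac{2c_j}{\nu_j}\,\frac{\nu^2}{\nu^2+\nu_j^2},
\end{equation}
where
\[
\nu_1=\kappa,\quad c_1=-\tfrac29\cot\pi\kappa\simeq1.652;\qquad
\nu_j=j,\quad c_j=\frac{16j}{3\pi}\,\frac{j^2-1}{j^2-\kappa^2}\quad(j\ge2).
\]
The sum is the partial fraction expansion of $(1/h-64/11\pi)/\nu^2$. It has no
entire part, because this function tends to zero on the circles
$|\nu|=n+\frac12$. Hence $1/h$ is the multiplier of
\begin{equation}\label{L0}
L_0\varphi(p)=\frac{64}{11\pi}\varphi(p)+\int_0^\infty\!dy\,J(y)
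\left[2\varphi(p)-e^{-y/2}\varphi(pe^y)-e^{y/2}\varphi(pe^{-y})\right],
\end{equation}
with $J(y)=\sum_jc_je^{-\nu_jy}$. Since $0<c_j<16j/3\pi$ and $\nu_j\ge\kappa j$,
\[
0<J(y)\le\frac{4}{3\pi\sinh^2(\kappa y/2)}\le\frac{64}{11\pi y^2}.
\]
The square bracket in Eq.~(\ref{L0}) is at most
$\sqrt p\,\min(4\|\varphi\|,\,y^2\|\varphi\|'')$ in modulus. Integration over
$y$ gives
\begin{equation}\label{L0b}
\|L_0\varphi\|\le\frac{64}{11\pi}
\left(\|\varphi\|+4\sqrt{\|\varphi\|\,\|\varphi\|''}\right).
\end{equation}

The identity $L_0H\varphi=\varphi$ holds for all regular $\varphi$. To see this,
write $g=\varphi/\sqrt p$ as $k*(g-g'')$, where $k=\frac12e^{-|\ell|}$ and
$\ell=\ln p$, and let the operators act on $g$. The second difference of $k$ with
step $y$ has an $L^1$ norm of at most $\min(4,2y^2)$, so $L_0k$ is integrable.
Then $L_0Hk$ and $k$ are integrable functions with the same Fourier transform,
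and they coincide. Convolution with $g-g''$ proves the identity.

Thus Eq.~(\ref{fac}) takes the form
\begin{equation}\label{one}
L_0F_f=P_f+S[(1-\beta_f^2)P_f].
\end{equation}
The last operator has a norm of at most $3/11$, whatever the mass. Iteration
therefore recovers $G(s)$ at all $s>4m_f^2$ from the contribution of a single
flavor.

The flavors need not be separated. Let $u$, $d$ and $s$ quarks have a common mass
$m_0\ge0$, and let $m_c,m_b\ge3m_0$. This covers both current and constituent
masses. With $\Delta_f=4(m_f^2-m_0^2)$ and $\theta_f=p/(p+\Delta_f)$,
Eq.~(\ref{P}) gives $P_f(p)=\theta_f^{3/2}P_0(p+\Delta_f)$. Summing
Eq.~(\ref{one}) with the weights $e_f^2$, we obtain
$\frac32L_0F_2=P_0+RP_0$, where
\begin{equation}\label{R}
R\varphi=S[(1-\beta_0^2)\varphi]
+\sum_{f=c,b}w_f\left(\varphi_f+S[(1-\beta_f^2)\varphi_f]\right),
\end{equation}
$\varphi_f(p)=\theta_f^{3/2}\varphi(p+\Delta_f)$, $w_c=\frac23$ and
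$w_b=\frac16$.

The operator $R$ is positive, so its norm is found by taking $\varphi=\sqrt p$.
In that case $\varphi_f=\theta_f\sqrt p$. From $\Delta_f\ge32m_0^2$ we have
$1-\beta_f^2\le\frac98(1-\theta_f)$, and so
$(1-\beta_f^2)\theta_f\le\frac9{32}$. Also $(1-\beta_0^2)\sqrt p\le m_0$. The two
values of $S$ quoted after Eq.~(\ref{S}) then give
\[
\frac{R[\sqrt p]}{\sqrt p}\le\min\left(\frac3{11},\frac{m_0}{2\sqrt p}\right)
+\sum_{f=c,b}w_f\left(\theta_f+\frac{27}{352}\right).
\]
For $p\le64m_0^2$ we have $\theta_f\le\frac23$, and the right side is less than
$0.90$. For larger $p$ it is at most
$\frac1{16}+\frac56\cdot\frac{379}{352}<0.96$. Hence $\|R\|<0.96$, and for all
$s>4m_0^2$
\begin{equation}\label{inv}
G(s)=LF_2(s)\equiv\frac32\left(1-\frac{4m_0^2}{s}\right)^{-3/2}
\sum_{n=0}^\infty\left[(-R)^nL_0F_2\right](s-4m_0^2).
\end{equation}
The series converges geometrically. If $\sigma\ge0$, its remainders $(-R)^nP_0$
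alternate in sign, so the partial sums bound $G$ from above and below in turn.

It follows that $F_2$, known on any interval of $Q^2$, determines $\sigma(r)$
almost everywhere. Indeed, the integral (\ref{dip}) is analytic for
${\rm Re}\,Q^2>0$. If it vanishes on an interval, it vanishes for all $Q^2>0$,
and so does $G(s)$ for $s>4m_0^2$. Since
$K_0(\varepsilon r)=\int_r^\infty e^{-\varepsilon\xi}(\xi^2-r^2)^{-1/2}d\xi$,
the function $G/s^2$ is a Laplace transform of an Abel transform of $r\sigma$.
Both transforms are injective, so $\sigma=0$.

The last step is unstable. A perturbation $\delta\sigma=r^{1-2i\nu}$ changes $G$
by an amount proportional to $\Gamma(\frac32-i\nu)^2$, which decreases as
$\nu^2e^{-\pi|\nu|}$. The step from $F_2$ to $G$ costs only the factor
$1/h\simeq\frac{16}3|\nu|$, that is, one derivative. We now show that this step
is all that meson production requires.

\section{Vector--meson electroproduction}

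The imaginary part $A_V$ of the forward amplitude is the integral of $\sigma$ with
the overlap of the photon and meson wave functions, and
$d\sigma^V/dt|_{t=0}\propto A_V^2$. For quarks of mass $m$ the overlaps are
\cite{kmw}, up to constant factors,
\[
Qu\,K_0(\varepsilon r)\phi_L,\qquad
u^{-1}\left[m^2K_0(\varepsilon r)\phi_T
-(1-2u)\varepsilon K_1(\varepsilon r)\partial_r\phi_T\right].
\]
We omit the real--part and skewness corrections, and define for each polarization
\[
\lambda_V=\partial_\eta\ln\left.\frac{d\sigma^V}{dt}\right|_{t=0},\qquad
\lambda=\partial_\eta\ln F_2,\qquad \eta=\ln\frac{W^2}{Q^2+M_V^2}.
\]
In $F_2$ the same value of $\eta$ is taken at all virtualities.

Let the wave function have a spectral form
$\phi(z,r)=\int d\rho_z(\mu)K_0(\mu r)$ with a signed measure $\rho_z$. The
Hulth\'en--type function $K_0(\mu_1r)-K_0(\mu_2r)$ is an example.
Eqs.~(\ref{prod}) and (\ref{G}) give
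\begin{equation}\label{A}
A_V=\int d\omega(s)\,G(s),\qquad s=\frac{\varepsilon^2}{\tau}+\frac{\mu^2}{1-\tau},
\end{equation}
where, up to the same constants,
\[
d\omega_L=\frac{dz\,d\rho_z\,d\tau}{vs^2}\,Qu,\qquad
d\omega_T=\frac{dz\,d\rho_z\,d\tau}{vs^2}\,
\frac{m^2+\frac12(1-2u)(s-\varepsilon^2-\mu^2)}{u}.
\]
In the nonrelativistic point--like limit \cite{rys}, where $z=\frac12$ and $\phi$
does not depend on $r$, the measure $\omega$ is concentrated at
$s=\bar Q^2\equiv(Q^2+M_V^2)/4$.

We require that $\omega$ be supported in $s>4m_0^2$ and that
\[
C_V=\int|d\omega(s)|\,\frac{s^{3/2}}{s-4m_0^2}<\infty .
\]
Since $s\ge(\varepsilon+\mu)^2$, the support condition is automatic for heavy
mesons, and it holds for light ones if $\mu>m_0$.

By Eq.~(\ref{ass}) the inversion (\ref{inv}) applies also to
$\partial_\eta F_2=\lambda F_2$. Consequently, whenever $A_V\ne0$,
\begin{equation}\label{main}
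A_V=\int d\omega\,LF_2,\qquad
\lambda_V=2\,\frac{\int d\omega\,L[\lambda F_2]}{\int d\omega\,L[F_2]}.
\end{equation}
This is our main result. The target enters only through $F_2$, while the meson
mass and the virtuality enter only through $\omega$. The relation is valid at
finite energy and at $Q^2=0$, and it includes all powers of $1/Q^2$ and all
multiple scattering contained in $\sigma$.

Eqs.~(\ref{L0b}) and (\ref{inv}), with $\|R\|<0.96$, bound the effect of an error
in the input:
\begin{equation}\label{err}
|\delta A_V|\le70\,C_V
\left(\|\delta F_2\|+4\sqrt{\|\delta F_2\|\,\|\delta F_2\|''}\right).
\end{equation}
The same bound holds for $\partial_\eta A_V$ in terms of $\delta(\lambda F_2)$.
For two cross--sections obeying Eq.~(\ref{ass}), $\|\delta F_2\|''$ is at most a
constant times $C$, so the amplitude is H\"older continuous in the data with
exponent $\frac12$. For wave functions outside the spectral class, such as
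Gaussians, $F_2$ still fixes $A_V$ through $\sigma$, but we have no estimate like
Eq.~(\ref{err}).

Several consequences are immediate. If $\lambda$ does not depend on $Q^2$, then
$\lambda_V=2\lambda$ for every meson. The mass dependence is thus produced
entirely by the $Q^2$--dependence of $\lambda$. For point--like $\Upsilon$ one has
$\bar Q^2>4m_c^2$, so by Eq.~(\ref{one}) its exponent is fixed by the charm
structure function alone. If the quark masses in $F_2$ are neglected, then
$L\propto L_0$, and for a point--like meson
\begin{equation}\label{pl}
\lambda_V=2\lambda(\bar Q^2)+\frac{2}{L_0F_2(\bar Q^2)}\,
{\rm P}\!\!\int_{-\infty}^\infty\!dy\,J(|y|)e^{-y/2}
\left[\lambda(\bar Q^2)-\lambda(\bar Q^2e^y)\right]F_2(\bar Q^2e^y).
\end{equation}
The principal value integral is the exact correction to the leading logarithmic
rule.

The mass dependence cannot be that of different asymptotic powers, as proposed in
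\cite{pt,tt2}, if $\sigma>0$ is nondecreasing and $\sigma/r^2$ is nonincreasing
in $r$. Rescaling $r$ in Eq.~(\ref{G}) shows that $G$ is then nondecreasing and
$G/s$ is nonincreasing. For two point--like mesons with $\bar Q'^2>\bar Q^2$ the
quantity $\ln[G(\bar Q'^2)/G(\bar Q^2)]$ lies between $0$ and
$\ln(\bar Q'^2/\bar Q^2)$ at every $\eta$. Hence, on any interval,
\begin{equation}\label{sum}
\left|\int_{\eta_1}^{\eta_2}(\lambda_{V'}-\lambda_V)\,d\eta\right|
\le2\ln\frac{\bar Q'^2}{\bar Q^2}.
\end{equation}

For a comparison with experiment we take the H1 parameterization \cite{h1l},
obtained at $x\le0.01$ and $Q^2\ge3.5$ GeV$^2$:
\[
F_2=c\,x^{-\lambda(Q^2)},\qquad\lambda=a\ln\frac{Q^2}{\Lambda^2},\qquad
a=0.0481,\quad\Lambda=0.292\ {\rm GeV},
\]
with constant $c$. At fixed $x$ this is the power $c\,(Q^2/\Lambda^2)^\gamma$,
with $\gamma=a\eta$. For $0<\gamma<1$ the integral (\ref{L0}) converges and
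equals $F_2/h(\gamma)$. Eq.~(\ref{pl}) then reduces to
\begin{equation}\label{closed}
\lambda_V=2a\left[\ln\frac{Q^2+M_V^2}{4\Lambda^2}+\chi\right],\qquad
\chi=-\frac{h'}{h}=\frac1{\bar\gamma}-\frac{2\pi}{\sin2\pi\bar\gamma}
-\frac{2\bar\gamma}{1-\bar\gamma^2}+\frac{2\bar\gamma}{\kappa^2-\bar\gamma^2},
\end{equation}
where $\bar\gamma=\gamma-\frac12$. The effective scale is now calculated:
$Q^2_{\rm eff}=e^\chi(Q^2+M_V^2)/4$. For $J/\psi$ photoproduction at $W=90$ GeV
we have $\gamma=0.324$ and $e^\chi\simeq3.7$, while $e^\chi=1$ at
$\gamma=\frac12$.

Eq.~(\ref{closed}) extends the H1 form to low $Q^2$, where it is not valid. To
gauge this effect we use a second input. Below $Q_1^2=0.45$ GeV$^2$, where
$\lambda$ reaches the soft value $0.08$ \cite{h1l}, we replace $F_2$ by
$F_2(Q_1^2)Q^2/Q_1^2$. Termwise integration in Eq.~(\ref{L0}) gives, with
$q=Q_1^2/\bar Q^2<1$,
\begin{equation}\label{low}
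\begin{split}
\lambda_V&=2\lambda(\bar Q^2)+2a\,\partial_\gamma\ln\left(1/h+D\right),\\
D&=\sum_jc_j\,q^{\bar\gamma+\nu_j}
\left(\frac1{\bar\gamma+\nu_j}-\frac1{\nu_j+1/2}\right).
\end{split}
\end{equation}
Three terms of the sum suffice for two decimal places.

The values of $\lambda_V/2$, which correspond to the measured $\alpha(0)-1$, are
listed in Table~1. The two inputs enclose the $J/\psi$ photoproduction data. In
electroproduction Eq.~(\ref{low}) is within one standard deviation of the data,
and Eq.~(\ref{closed}) is high by up to two. With the measured shrinkage
$4\alpha'/b\simeq0.11$ \cite{zeus1}, the integral $J/\psi$ photoproduction
cross--section grows as $W^\delta$ with $\delta=0.62$--$0.78$. H1 finds
$\delta=0.75\pm0.04$ \cite{h1j}. The $\ln^2(W^2/m_Q^2)$ law of \cite{pt} gives
$\delta=4/\ln(W^2/m_Q^2)<0.5$ at $W=90$ GeV for any $m_Q\le1.6$ GeV.

This comparison is only a consistency check. It uses point--like mesons and
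massless quarks in $F_2$, charm included, and it neglects the errors of $a$ and
$\Lambda$. A fit for $\Upsilon$ that includes the LHCb points gives
$\delta=0.77\pm0.14$ \cite{cms}. This is below our estimate, although those
points lie beyond the range of $x$ where $F_2$ is measured at this scale. For
$\rho$, $\omega$ and $\phi$ the point--like limit is inadequate (cf.\
\cite{levy}), and we have not evaluated Eq.~(\ref{main}) with finite--size wave
functions.

\section*{Conclusion}

In the leading--order dipole representation the dependence of the energy exponent
on the meson mass and on the virtuality is fixed by $F_2$ and the meson wave
function through Eq.~(\ref{main}). The relation needs no interaction radius,
effective scale or fitted dipole cross--section, and its sensitivity to the input
is bounded by Eq.~(\ref{err}). It does not include higher--order corrections to
the wave functions, the real part or skewness, and it gives no information on the
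$t$--slope. The explicit formula requires $F_2$, rather than the reduced
cross--section, over all $Q^2$ at fixed $x$, so unmeasured regions must be
extrapolated. Within these limits it provides a test of the dipole picture which
no choice of unitarization can alter.

\small
\normalsize

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|l|}\hline
Meson & $Q^2$ & $W$ & $\lambda(\bar Q^2)$ & Eq. (\ref{closed}) & Eq. (\ref{low})
& Experiment\\ \hline\hline
$J/\psi$ & 0 & 90 & 0.16 & 0.22 & 0.18 & $0.200^{+0.010}_{-0.013}$ \cite{zeus1}\\
 & & & & & & $0.224\pm0.016$ \cite{h1j}\\ \hline
$J/\psi$ & 6.8 & 90 & 0.19 & 0.26 & 0.23 & $0.20^{+0.03}_{-0.04}$ \cite{zeus2}\\ \hline
$J/\psi$ & 8.9 & 90 & 0.19 & 0.27 & 0.24 & $0.18\pm0.06$ \cite{h1j}\\ \hline
$\Upsilon$ & 0 & 270 & 0.27 & 0.33 & 0.32 & $0.27\pm0.11$ \cite{cms}\\ \hline
\end{tabular}
\end{center}
\caption{The values of $\lambda_V/2$ ($Q^2$ in GeV$^2$, $W$ in GeV). The fourth
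column is the leading logarithmic rule with $Q^2_{\rm eff}=\bar Q^2$. The
experimental entries are $\alpha(0)-1$ for $J/\psi$, and $\delta/4$ without a
shrinkage correction for $\Upsilon$.}
\end{table}

\end{document}
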